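\documentclass[11pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=100pt]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumptions}[theorem]{Geometric assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Metr}{Metr}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\fp}{f.p.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}_0}

\title{Global instability of conformal functionals on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\o{}ller and \O{}rsted showed that all conformally invariant functionals of a
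Riemannian metric have the same Hessian at the round sphere, up to a constant,
and deduced that the sphere is a local extremum. We show that in higher
dimensions this rigidity prevents the extremum from being global. In every even
dimension $n\geq6$, each conformally invariant curvature integral with nonzero
Hessian at the sphere is unbounded above and below on every closed $n$-manifold.
For $n\geq8$ this remains true among metrics of positive scalar curvature. In
odd dimensions $n\geq5$, the logarithms of the determinants of the conformal
Laplacian and of the squared Dirac operator take every real value on convex
hypersurfaces. On the positive side, we prove a sharp upper bound for the total
$Q$-curvature of six-manifolds under an explicit conformally invariant
hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many natural functionals on the space of Riemannian metrics single out the round
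sphere. Within its conformal class, it is the global extremum of the determinant
of the conformal Laplacian in dimensions $2$, $4$ and $6$
(\cite{On}, \cite{BCY}, \cite{Br}). In the directions transverse to the conformal
class the known results in higher dimensions are local. Okikiolu \cite{Ok} proved
that odd-dimensional spheres are local extrema of this determinant. M\o{}ller and
\O{}rsted \cite{MO} found the reason: the Hessian of any conformally invariant
functional $F$ at $S^n$, $n\geq4$, is a constant $c(F)$ times one semi-definite
form. They obtained local extrema for the determinants of the conformal Laplacian
$L$ and the squared Dirac operator $D^2$ when $n$ is odd, and for $\zeta_L(0)$,
$\zeta_{D^2}(0)$ and the total $Q$-curvature when $n$ is even.

The question we address is whether these extrema are global. In dimension four
they are, because there a conformally invariant curvature integral is a
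combination of the Euler characteristic and the Weyl energy $\int|W|^2$. Moreover
the sphere maximizes the total $Q$-curvature among all four-manifolds of positive
scalar curvature \cite{Gu2}, and positivity of that integral is the basis of the
conformal sphere theorem of \cite{CGY}. One might hope for the same in higher
dimensions, if necessary after adding to $F$ suitable terms of higher order in
the Weyl tensor.

Our main result, Theorem \ref{main}, shows that this is impossible. If $n\geq6$
is even, then \emph{every} conformally invariant curvature integral with
$c(F)\neq0$ is unbounded above and below on \emph{every} closed $n$-manifold, in
particular on $S^n$. If $n\geq 8$ and the manifold admits positive scalar
curvature, one may restrict to such metrics. So the Weyl energy has no
nondegenerate analogue in higher dimensions: a conformally invariant curvature
integral which is bounded on one side has zero Hessian at the sphere (Corollary
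\ref{noenergy}).

The proof uses nothing about $F$ beyond the universality of its Hessian. We compute
that Hessian on products of a hyperbolic four-manifold with a sphere, and find
that it changes sign when the critical exponent of the fundamental group exceeds
$2$. By bending a fibered hyperbolic three-manifold we then produce one
conformally flat manifold which is a saddle point for all $F$ at once. The
fibration allows us to place arbitrarily many copies of the saddle inside $S^n$
at a bounded cost.

In odd dimensions the functionals are nonlocal, and we have no theorem of the
same generality. We do settle the two cases of \cite{MO}: for odd $n\geq5$, both
$\log\det L$ and $\log\det D^2$ take every real value on strictly convex
hypersurfaces of $\R^{n+1}$ (Theorem \ref{determinants}). Altogether, none of the
five extrema listed above is global in any dimension $n\geq5$, even under
positive scalar curvature (Corollary \ref{five}). Dimension three is not treated
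here. Finally, Theorem \ref{six} gives the form of Gursky's inequality which does
survive in dimension six. The sphere is the unique maximum of the total
$Q$-curvature among all closed six-manifolds whose scalar curvature dominates the
Weyl tensor in a conformally invariant sense.

Several of the ideas have precedents. The Hessian of the total $Q$-curvature at
Einstein metrics was factorized by Matsumoto \cite{Ma}. That the critical
exponent governs the sign of conformally covariant operators goes back to
Schoen--Yau \cite{SY} and Nayatani \cite{Na}, in the case of $L$. Long pieces of
cyclic covers of fibered manifolds are inserted in Heegaard splittings in
\cite{NS}. Graham and Reichert \cite{GR} used products to show that one
particular conformal energy of submanifolds is unbounded. The use of the Green's
function in Theorem \ref{six} follows Gursky \cite{Gu1}, who treated the
conformally flat case.

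\section{Local conformal functionals in Riemannian geometry}\label{sec:local}

We write $\Delta=-\nabla^i\nabla_i\geq0$ and
$L=\Delta+\frac{n-2}{4(n-1)}\Scal$. Closed manifolds are connected, and
\emph{conformally flat} means locally so. Through Section \ref{sec:global} the
dimension $n=2m\geq4$ is even, and we consider functionals
\[
F(M,g)=\int_MA(g)\,dv_g
\]
of the following kind, which we call \emph{local conformal functionals}.

\begin{assumptions}\label{assump}
\leavevmode
\begin{itemize}
\item[(1)] $A(g)$ is a linear combination of complete contractions, with respect
to $g$, of products of covariant derivatives of the curvature tensor, and
$A(c^2g)=c^{-n}A(g)$ for constants $c>0$.
\item[(2)] $F(M,e^{2\omega}g)=F(M,g)$ for every closed $(M^n,g)$ and every
$\omega\in C^\infty(M)$.
\end{itemize}
\end{assumptions}

Examples are the total $Q$-curvature and, for $P=L$ or $D^2$, the constant term
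in the expansion of the heat trace \cite{BO}. The latter equals $\zeta_P(0)$ when
$P$ is invertible, and we denote it by $\zeta_P(0)$ in general. We shall use the
following known fact (\cite{BGP}; it is also contained in Alexakis' theorem
\cite{Al}): there is a constant $a(F)$ such that
\begin{equation}\label{euler}
F(M,g)=a(F)\,\chi(M)\quad\text{whenever $(M,g)$ is closed and conformally flat.}
\end{equation}

For local functionals, the rigidity theorem \cite[Theorem 4.1]{MO} holds at every
conformally flat metric. For $\xi\neq0$ let $\Pi_\xi$ be the orthogonal
projection of $S^2\R^n$ onto the trace-free symmetric tensors on $\xi^\perp$.

\begin{proposition}\label{rigidity}
On conformally flat manifolds there is a natural differential operator $T_g$ on
symmetric two-tensors with the following properties.
\begin{itemize}
\item[(1)] $T_{e^{2\omega}g}(e^{2\omega}h)=e^{(2-n)\omega}T_gh$.
\item[(2)] On $\R^n$ it has constant coefficients and symbol $|\xi|^n\Pi_\xi$.
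\item[(3)] For each local conformal functional $F$ there is a constant $c(F)$
such that every closed conformally flat $(M,g)$ is a stationary point of $F$, with
\[
\frac{d^2}{dt^2}\Big|_{t=0}F(M,g+th)=c(F)\int_M\langle h,T_gh\rangle\,dv_g.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Integration by parts gives $DF_g(h)=\int\langle E_g,h\rangle dv_g$ for a natural
tensor $E_g$, which vanishes for flat metrics. Conformal invariance gives
$E_{e^{2\omega}g}=e^{(2-n)\omega}E_g$. Hence $E_g=0$ if $g$ is conformally flat.

At such a metric, the linearization $H_g$ of $E$ is the Hessian operator of $F$.
It is formally self-adjoint, obeys the law in (1), and annihilates the tensors
$fg$ and $\mathcal L_Xg$. On $\R^n$ it has constant coefficients, is homogeneous
of order $n$ and commutes with $\mathrm O(n)$. Its symbol at $\xi$ is therefore
an $\mathrm O(n-1)$-equivariant endomorphism of the range of $\Pi_\xi$, extended
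by zero. By Schur's lemma it equals $c(F)|\xi|^n\Pi_\xi$.

By (1), $H_g$ is determined on all conformally flat manifolds by its value on
$\R^n$. So we may take $T_g=H_g/c(F)$ for any one $F$ with $c(F)\neq0$, and the
total $Q$-curvature is such a functional \cite[Section 9]{MO}.
\end{proof}

Up to a positive normalization, $c(F)$ is the rigidity constant of \cite{MO}. It
is nonzero for the total $Q$-curvature, for $\zeta_L(0)$ and for $\zeta_{D^2}(0)$
\cite[Sections 7 and 9]{MO}.

\section{The universal Hessian on hyperbolic products}\label{sec:products}

Let $n\geq6$, put $k=n-4$, and let $g_S$ be the metric of a unit sphere. If $Y$
is a hyperbolic four-manifold, the product $Y\times S^k$ is conformally flat. We
test $T$ on the variations $h=\varphi g_S$, where $\varphi$ is a function on $Y$.

\begin{proposition}\label{symbol}
On $Y\times S^k$ we have $\langle g_S,T(\varphi g_S)\rangle=p(\Delta_Y)\varphi$,
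where
\[
p(\lambda)=\frac{3(n-4)}{n-1}\,(\lambda+4)(\lambda-2)
\prod_{i=2}^{m-1}\big(\lambda+2i(2i-3)\big).
\]
\end{proposition}

\begin{proof}
By naturality, $\varphi\mapsto\langle g_S,T(\varphi g_S)\rangle$ is an
isometry-invariant differential operator on $H^4$. Hence it is a polynomial
$p(\Delta)$. To find $p$, write
\[
H^4\times S^k=\big(\R^3_y\times(\R^{k+1}_x\setminus\{0\}),\;
r^{-2}(dy^2+dx^2)\big),\qquad r=|x|,
\]
and take $\varphi=r^s$ with $s\neq0,3$. Then $\Delta\varphi=ss'\varphi$, where
$s'=3-s$. Put $\sigma=r^2g_S=dx^2-dr^2$. Proposition \ref{rigidity}(1) gives
\[
p(ss')\,r^s=r^n\big\langle\sigma,T(r^s\sigma)\big\rangle,
\]
where from now on $T$ and the inner product are Euclidean.

The Lie derivative of the Euclidean metric along the vector field $r^sx$ is
$2r^s(dx^2+s\,dr^2)$. Since $T$ annihilates Lie derivatives and multiples of the
metric,
\[
T(r^s\sigma)=\Big(1+\frac1s\Big)T(r^sdx^2)=-\Big(1+\frac1s\Big)T(r^sdy^2).
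\]
By symmetry and homogeneity,
\[
T(r^sdy^2)=r^{s-n}\big(\alpha\,dy^2+\beta\,\sigma+\gamma\,dr^2\big)
\]
for constants $\alpha,\beta,\gamma$. For $\xi\in\R^{k+1}$ the $\R^3$-block of
$\Pi_\xi(dy^2)$ is $\big(1-\frac3{n-1}\big)dy^2$. Therefore
$\alpha=\frac{n-4}{n-1}\Lambda$, where $\Delta^mr^s=\Lambda r^{s-n}$ on
$\R^{k+1}$. Iterating $\Delta r^b=-b(b+n-5)r^{b-2}$ we get
\[
\Lambda=\prod_{i=0}^{m-1}(s-2i)(s'-2i).
\]
The range of $T$ consists of trace-free and divergence-free tensors. These two
conditions read
\[
3\alpha+k\beta+\gamma=0,\qquad (s-4)\gamma=k\beta,
\]
and give $k\beta=-3\alpha(s'+1)/s'$. As $\langle\sigma,\sigma\rangle=k$,
\[
p(ss')=-\Big(1+\frac1s\Big)k\beta
=\frac{3(n-4)}{n-1}(s+1)(s'+1)\prod_{i=1}^{m-1}(s-2i)(s'-2i).
\]
Finally $(s+1)(s'+1)=ss'+4$ and $(s-2i)(s'-2i)=ss'+2i(2i-3)$.
\end{proof}

Note that $p<0$ on $[0,2)$ and $p>0$ on $(2,\infty)$.

\begin{corollary}\label{indefinite}
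Suppose that $Y$ is complete and that the spectrum of $\Delta_Y$ meets $[0,2)$.
Then $\int\langle h,Th\rangle$ takes both signs on smooth compactly supported
tensors $h$ on $Y\times S^k$.
\end{corollary}

\begin{proof}
For $h=\varphi g_S$ the integral is $\Vol(S^k)\int_Y\varphi\,p(\Delta)\varphi$.
The spectrum is unbounded, so by the spectral theorem this takes both signs on
the domain of $\Delta^m$. On a complete manifold $C_c^\infty(Y)$ is a core for
$\Delta^m$ \cite{Ch}.
\end{proof}

\section{Bending, and a universal saddle point}\label{sec:bending}

A closed $Y$ satisfies the hypothesis of Corollary \ref{indefinite}, but its
nonzero Euler characteristic makes it useless for a construction on the sphere.
We need a manifold which fibers over the circle, and we find one using the
following results of hyperbolic geometry.

\begin{itemize}
\item[(a)] There is a closed orientable hyperbolic three-manifold
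$X=\Gamma\backslash H^3$ which fibers over the circle and contains a closed,
embedded, two-sided totally geodesic surface. Indeed, manifolds with such a
surface exist by \cite{Mi}, and they have fibered finite covers by \cite{Ag}.
\item[(b)] Bending along this surface gives a smooth path of representations
$\rho_t:\Gamma\to\SO(4,1)$, with $\rho_0$ the inclusion. For small $t\neq0$ the
group $\Gamma_t=\rho_t(\Gamma)$ preserves no totally geodesic $H^3\subset H^4$
\cite{JM}.
\item[(c)] A convex cocompact subgroup of $\SO(4,1)$ which is isomorphic to
$\Gamma$ and preserves no totally geodesic $H^3$ has critical exponent
$\delta>2$ (\cite{Bo}, \cite{Yu}).
\item[(d)] If a torsion-free discrete subgroup of $\SO(4,1)$ has critical
exponent $\delta\geq3/2$, then the bottom of the spectrum of the quotient is
$\delta(3-\delta)$ \cite{Su}.
\end{itemize}

Let $N=X\times S^{n-3}$, with the product metric $g_0$. It is conformally flat,
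and $\chi(N)=0$. Its scalar curvature $(n-3)(n-4)-6$ is positive when $n\geq8$.

\begin{proposition}\label{saddle}
Let $n\geq6$, and let $F$ be a local conformal functional with $c(F)\neq0$. Every
$C^\infty$-neighborhood of $g_0$ contains metrics $g^+$ and $g^-$ with
\[
F(N,g^-)<0<F(N,g^+).
\]
\end{proposition}

\begin{proof}
Regard $\SO(4,1)$ as a subgroup of $\SO(n+1,1)$. The tube $C$ of radius one
around $X$ in $\Gamma\backslash H^{n+1}$ is compact, with strictly convex
boundary $\partial C=N$. By the holonomy principle \cite[Section I.1.7]{CEG}, for
small $t$ there are hyperbolic metrics on $C$ with holonomy $\rho_t$, which
converge smoothly to the original metric as $t\to0$.

The boundary stays strictly convex, so the outward normal flow extends each of
these metrics to a complete one. Thus $\rho_t$ is faithful and $\Gamma_t$ is
convex cocompact. The same flow identifies $\partial C$ with the conformal
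boundary $\Gamma_t\backslash(S^n\setminus\Lambda_t)$, where $\Lambda_t$ is the
limit set. The conformal structure is represented by
$g_t=e^{-2}(\mathrm I+2\,\mathrm{II}+\mathrm{III})$, in terms of the fundamental
forms of $\partial C$. So the metrics $g_t$ on $N$ are conformally flat and
converge smoothly to $g_0$. By \eqref{euler}, $F(N,g_t)=0$.

Fix a small $t\neq0$ and put $Y=\Gamma_t\backslash H^4$. By (b), (c) and (d), the
bottom of the spectrum of $Y$ is $\delta(3-\delta)<2$. The limit set lies in
$S^3=\partial H^4$, and $S^n\setminus S^3$ is equivariantly conformal to
$H^4\times S^{n-4}$. Hence $(N,g_t)$ has an open subset conformal to
$Y\times S^{n-4}$. By Corollary \ref{indefinite} and Proposition \ref{rigidity},
$g_t$ is a stationary point at which the Hessian of $F$ takes both signs. We take
$g^\pm=g_t+\varepsilon h^\pm$ for suitable $h^\pm$ and small $\varepsilon$.
\end{proof}

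\section{Global behavior of local conformal functionals}\label{sec:global}

We now move the saddle point to an arbitrary manifold.

\begin{theorem}[Rigidity implies global instability]\label{main}
Let $n\geq6$ be even, let $F$ be a local conformal functional with $c(F)\neq0$,
and let $M$ be a closed $n$-manifold.
\begin{itemize}
\item[(1)] $F$ takes every real value on $\Metr(M)$.
\item[(2)] If $n\geq8$ and $M$ admits a metric of positive scalar curvature, then
$F$ is unbounded above and below on the set of such metrics.
\end{itemize}
\end{theorem}

\begin{proof}
Let $g$ be one of the metrics $g^\pm$ of Proposition \ref{saddle}. We construct
metrics $G_j$ on $M$, for $j=1,2,\dots$, with
\begin{equation}\label{linear}
F(M,G_j)=2j\,F(N,g)+\text{const},
\end{equation}
which have positive scalar curvature in the situation of (2). This proves (2). It
also proves (1), because $\Metr(M)$ is connected. All statements below about
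scalar curvature concern case (2) only.

\emph{Step 1: a long cylinder.} Let $\Sigma$ be the fiber of $X$, and fix a
metric $\gamma$ on it. The infinite cyclic cover of $N$ is
$\Sigma\times\R\times S^{n-3}$, with a generating deck transformation which
raises the coordinate $t\in\R$ by one. We keep the lift of $g$ on a neighborhood
of $\{0\leq t\leq j\}$. On each side of this region we change the metric in three
successive stages.
\begin{itemize}
\item[(i)] We interpolate from $g$ to $g_0$ by a cutoff function of $t$. The
scalar curvature stays positive if $g$ was chosen close enough to $g_0$.
\item[(ii)] Keeping the hyperbolic metric on $\Sigma\times\R$, we decrease the
radius $\varrho(t)$ of $S^{n-3}$ from $1$ to a small number $\varepsilon$. The
derivatives of $t$ are bounded. So if $\log\varrho$ varies slowly enough, the
scalar curvature of this warped product is at least
$(n-3)(n-4)\varrho^{-2}-7>0$.
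\item[(iii)] Keeping the radius $\varepsilon$, we interpolate from the hyperbolic
metric to a product metric isometric to $\gamma+dt^2$. We use a fixed
interpolation, moved into place by a deck transformation. The scalar curvature is
positive if $\varepsilon$ is small.
\end{itemize}
We use the same modification at the left end for all $j$. At the right end we use
translates of one modification by deck transformations. Cutting off the two
product ends, we obtain a compact manifold $Z_j$ with
\[
\int_{Z_j}A\,dv=j\,F(N,g)+\text{const}.
\]
It is diffeomorphic to $\Sigma\times[0,1]\times S^{n-3}$. We choose the
diffeomorphism so that near the left end the metric is
\begin{equation}\label{neck}
\gamma+dt^2+\varepsilon^2g_S.
\end{equation}

\emph{Step 2: doubling.} Let $Z_j'$ be the double of $Z_j$ along its right end.
It is again a cylinder over $\Sigma\times S^{n-3}$, and now the metric is
\eqref{neck} near \emph{both} ends. In other words, the power of the monodromy
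picked up along $Z_j$ is undone along its mirror image. Since $A$ does not depend
on an orientation, its integral over $Z_j'$ is twice that over $Z_j$.

\emph{Step 3: the ambient manifold.} Embed $\Sigma$ in $S^3$, and give $S^3$ a
metric which equals $\gamma+dt^2$ near $\Sigma$. For small $\varepsilon$, its
product with the sphere $S^{n-3}$ of radius $\varepsilon$ has positive scalar
curvature. Perform surgery on $\{q\}\times S^{n-3}$, for a point $q\notin\Sigma$.
The result is $D^3\times S^{n-3}\cup S^2\times D^{n-2}=S^n$. Then take the
connected sum with $M$, at a point away from $\Sigma\times S^{n-3}$.

Both operations are surgeries of codimension at least three. By \cite{GL} they
preserve positive scalar curvature, and they change the metric only near the
surgery spheres. So we have a metric on $M$, independent of $j$, which contains a
neck isometric to \eqref{neck}. Cut $M$ along this neck and insert $Z_j'$. The
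diffeomorphism type is unchanged, and the new metric $G_j$ satisfies
\eqref{linear}.
\end{proof}

\begin{corollary}\label{noenergy}
Let $n\geq6$ be even. If a local conformal functional is bounded above or bounded
below on the metrics of a single closed $n$-manifold, then its Hessian at the
round sphere vanishes identically.
\end{corollary}

\begin{remark}
Bounded functionals with zero Hessian do exist. An example is $\int|W|^{n/2}$,
when $n\geq8$ is divisible by four. The theorem shows that no multiple of such a
term can make the total $Q$-curvature bounded on one side.
\end{remark}

\section{Functional determinants in odd dimensions}\label{sec:determinants}

For the determinants we use explicit convex hypersurfaces. Fix a smooth convex
curve in the $(u,v)$-plane, symmetric in $v$, which consists of the half-lines
$\{v=\pm1,\,u\leq0\}$ and an arc joining them, with positive curvature where
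$u>0$. For $1\leq k\leq n-2$ and $\ell\geq1$, let
$M_{k,\ell}\subset\R^{n-k}\times\R^{k+1}$ be the set of $(y,x)$ such that
$(|y|-\ell,|x|)$ lies on this curve.

This is a smooth convex hypersurface, diffeomorphic to $S^n$, with bounded
geometry uniformly in $\ell$. It contains the product of a ball of radius $\ell$
in $\R^{n-k}$ with $S^k$, and the rest has volume $O(\ell^{n-k-1})$. At each
point, $k$ of the principal curvatures are bounded below by a positive constant
independent of $\ell$. Hence the mean curvature is uniformly positive, and so is
the scalar curvature if $k\geq2$. For $k=1$ the scalar curvature is nonnegative
and not identically zero.

Let $P$ be $L$ or $D^2$. Let $\kappa(t)$ be the pointwise trace of the heat
kernel of $P$ on the diagonal of $\R^{n-k}\times S^k$. For $k=1$ the circle has
the bounding spin structure, which is the one induced from $M_{1,\ell}$. For odd
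$n$ we put
\[
f_k(P)=-\fp\int_0^\infty\kappa(t)\,\frac{dt}t,
\]
where $\fp$ is the Hadamard finite part at $t=0$.

\begin{lemma}\label{density}
Let $n$ be odd. Then $P$ is invertible on $M_{k,\ell}$, and
\[
\limsup_{\ell\to\infty}\frac{\log\det P}{\Vol(M_{k,\ell})}\leq f_k(P).
\]
Except possibly when $P=L$ and $k=1$, the quotient converges to $f_k(P)$.
\end{lemma}

\begin{proof}
The operator $L$ is positive, and uniformly so if $k\geq2$. On the boundary of a
Euclidean domain with positive mean curvature, the eigenvalues of $D$ are at
least half the minimum of the sum of the principal curvatures, in absolute value
\cite{HMZ}. So $D^2$ is uniformly positive for all $k$.

In odd dimensions the heat trace $K(t)$ has no constant term, and hence
$\log\det P=-\fp\int_0^\infty K(t)\,dt/t$. Fix $t_0\geq1$. By bounded geometry
the small-time expansion of the heat kernel is uniform on $M_{k,\ell}$. At points
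far inside the product region, the heat kernel differs from that of
$\R^{n-k}\times S^k$ by an exponentially small amount for $t\leq t_0$. Therefore
\[
\frac1{\Vol(M_{k,\ell})}\fp\int_0^{t_0}K(t)\frac{dt}t
\longrightarrow\fp\int_0^{t_0}\kappa(t)\frac{dt}t.
\]
The integral of $K(t)/t$ over $[t_0,\infty)$ is nonnegative. If $P\geq b>0$
uniformly, it is $O(e^{-bt_0}\Vol(M_{k,\ell}))$. Now let $t_0\to\infty$.
\end{proof}

\begin{lemma}\label{signs}
For odd $n\geq5$ we have $f_1(L)<0<f_3(L)$ and $f_3(D^2)<0<f_1(D^2)$.
\end{lemma}

\begin{proof}
Put $\nu=n/2$ and $b_j=\pi^2j^2$. Poisson summation gives the following formulas
for $\kappa(t)$, up to positive constant factors:
\[
\begin{array}{lll}
P=L,&k=1:& t^{-\nu}\sum_{j\in\mathbb Z}e^{-b_j/t},\\[3pt]
P=D^2,&k=1:& t^{-\nu}\sum_{j\in\mathbb Z}(-1)^je^{-b_j/t},\\[3pt]
P=D^2,&k=3:& t^{-\nu}\sum_{j\in\mathbb Z}(-1)^j(1-2b_j/t-t/2)\,e^{-b_j/t},\\[3pt]
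P=L,&k=3:& t^{-\nu}e^{-a^2t}\sum_{j\in\mathbb Z}(1-2b_j/t)\,e^{-b_j/t}.
\end{array}
\]
Here $a^2=\frac{n-4}{2(n-1)}$. For $k=3$ we used that the heat traces of $\Delta$
and $D^2$ on $S^3$ are $\sum_{l\geq1}l^2e^{-t(l^2-1)}$ and
$\sum_{\mu\in\mathbb Z+1/2}(\mu^2-\frac14)e^{-t\mu^2}$.

In the first three cases the term $j=0$ has finite part zero, and we use
$\int_0^\infty t^{-\nu-1}e^{-b/t}dt=\Gamma(\nu)b^{-\nu}$. This gives the two
signs for $k=1$ at once. In the third case the term $j\neq0$ contributes
\[
(-1)^{j+1}\Big((n-1)\Gamma(\nu)b_j^{-\nu}+\tfrac12\Gamma(\nu-1)b_j^{1-\nu}\Big)
\]
to the integral. These terms alternate and decrease, so their sum is positive and
$f_3(D^2)<0$.

In the last case put $J_j(\mu)=\int_0^\infty t^{-\mu-1}e^{-a^2t-b_j/t}dt$.
Integration by parts gives $b_jJ_j(\nu+1)=\nu J_j(\nu)+a^2J_j(\nu-1)$. So
$f_3(L)$ is a positive multiple of
\[
-\Gamma(-\nu)a^n+2\sum_{j\geq1}\big((n-1)J_j(\nu)+2a^2J_j(\nu-1)\big).
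\]
If $n\equiv1\pmod4$ then $\Gamma(-\nu)<0$, and we are done. Otherwise $n\geq7$
and $\Gamma(-\nu)=\pi/\Gamma(\nu+1)$. In this range $a^2/(\nu-1)\leq1/10$, and
Jensen's inequality gives
\[
J_1(\nu)\geq\Gamma(\nu)\pi^{-n}e^{-a^2\pi^2/(\nu-1)}>\tfrac13\Gamma(\nu)\pi^{-n}.
\]
Thus it suffices to have
\[
\tfrac23(n-1)\Gamma(\nu)\Gamma(\nu+1)>\pi(\pi a)^n.
\]
For $n=7$ the left side exceeds $150$ and the right side is below $75$. In general
the right side is below $\pi(\pi/\sqrt2)^n$. For $n=11$ this bound is below
$3\cdot10^4$, while the left side exceeds $10^5$. Increasing $n$ by four
multiplies the bound by less than $25$, and the left side by more than $10^3$.
\end{proof}

Call a closed hypersurface \emph{strictly convex} if its second fundamental form
is positive definite. Such a hypersurface has positive curvature operator, so $L$
and $D^2$ are invertible on it. The strictly convex hypersurfaces form a connected
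family, as one sees by interpolating support functions. Each $M_{k,\ell}$ is a
smooth limit of them, and $\log\det P$ is continuous where $P$ is invertible.
The two lemmas therefore give the following.

\begin{theorem}\label{determinants}
Let $n\geq5$ be odd. Each of $\log\det L$ and $\log\det D^2$ takes every real
value on the metrics on $S^n$ induced by strictly convex embeddings in
$\R^{n+1}$.
\end{theorem}

Both determinants are scale invariant here, so fixing the volume changes nothing.

\section{The total $Q$-curvature in the exceptional dimension 6}\label{sec:six}

For $n=6$ the manifold $N$ of Section \ref{sec:bending} is scalar flat, and part
(2) of Theorem \ref{main} is not available. We first fill this gap for the three
examples of Section \ref{sec:local}, and then prove a positive result.

In this section $P=\frac14(\Ric-\frac1{10}\Scal g)$ is the Schouten tensor. We put
\[
C_{ijk}=\nabla_kP_{ij}-\nabla_jP_{ik},\qquad
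B_{ij}=\nabla^kC_{ijk}+W_{ikjl}P^{kl},\qquad
W(h,h)=W_{ikjl}h^{ij}h^{kl}.
\]
The sign convention is that $R_{ikik}$ is a sectional curvature, and norms are
full tensor norms. On a closed six-manifold one has (\cite{GJ}, \cite{CF})
\begin{equation}\label{qsix}
\int_MQ\,dv=48\int_Mv_3\,dv,\qquad v_3=\sigma_3(P)+\tfrac16\langle B,P\rangle,
\end{equation}
where $\sigma_3$ is the third elementary symmetric function. On the round sphere
$Q=120$, and the integral is $128\pi^3$.

\begin{proposition}\label{sixconvex}
On every closed six-manifold admitting positive scalar curvature, each of
$\int Q$, $\zeta_L(0)$ and $\zeta_{D^2}(0)$ is unbounded above and below on the
metrics of positive scalar curvature.
\end{proposition}

\begin{proof}
Let $k\in\{2,3,4\}$. For a local functional, $F(M_{k,\ell})/\Vol(M_{k,\ell})$
tends to the constant value of the integrand on $\R^{6-k}\times S^k$. A connected
sum with the given manifold can be performed in the product region,
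independently of $\ell$, and preserves positive scalar curvature \cite{GL}. So it
suffices to find both signs among these constants.

On $\R^{6-k}\times S^k$, let $\alpha$ and $\beta$ be the eigenvalues of $P$ along
the sphere and the flat factor. Then
$\langle B,P\rangle=k(k-1)(1-2\alpha)(\alpha-\beta)^2$. For $k=2$ we have
$(\alpha,\beta)=(\frac15,-\frac1{20})$ and $v_3=\frac1{100}$. For $k=4$ we have
$(\alpha,\beta)=(\frac9{20},-\frac3{10})$ and $v_3=-\frac9{100}$.

For the zeta values we need the constant term of $\kappa(t)$. For $L$ and $k=2$,
it has the sign of the coefficient of $t^2$ in
\[
e^{-3t/20}\Big(\frac1t+\frac1{12}+\frac{7t}{480}+\frac{31t^2}{8064}+\cdots\Big),
\]
which is $\frac{16}{7875}>0$. For $L$ and $k=3$, it has the sign of the
coefficient of $t^3$ in $e^{-t/5}$, which is negative. The heat traces of $D^2$
on $S^2$ and $S^4$ are positive multiples of $\sum_{l\geq1}le^{-tl^2}$ and
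$\sum_{l\geq1}(l^3-l)e^{-tl^2}$. The relevant coefficients are those of $t^2$ and
$t$ respectively. In terms of the Riemann zeta function they are
$\frac12\zeta(-5)<0$ and $\zeta(-3)-\zeta(-5)>0$.
\end{proof}

Together with Theorems \ref{main} and \ref{determinants} this gives:

\begin{corollary}\label{five}
Let $n\geq5$. On the metrics of positive scalar curvature on $S^n$, the
following are unbounded above and below: $\log\det L$ and $\log\det D^2$ if $n$
is odd, and $\zeta_L(0)$, $\zeta_{D^2}(0)$ and $\int Q$ if $n$ is even.
\end{corollary}

So an extension of Gursky's inequality to dimension six has to involve the Weyl
tensor. Let $w$ be the pointwise maximum of $W(h,h)$ over trace-free symmetric
tensors $h$ of unit length. This quadratic form has trace zero, so
$0\leq w\leq|W|$. Under $g\mapsto e^{2\omega}g$, the function $w$ is multiplied
by $e^{-2\omega}$. Hence nonnegativity of the operator $L-4w$ is a conformally
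invariant condition. It holds if some metric in the class has $\Scal\geq20w$. By
H\"older's inequality it also holds if
\[
4\,\|W\|_{L^3}\leq\inf_{u\neq0}\frac{\int uLu\,dv}{\|u\|_{L^3}^2}.
\]

\begin{theorem}\label{six}
Let $(M,g)$ be a closed six-manifold with $L-4w\geq0$. Then
\[
\int_MQ\,dv\leq128\pi^3,
\]
with equality if and only if $(M,g)$ is conformal to the round sphere.
\end{theorem}

\begin{proof}
We begin with an identity for a scalar flat metric, assuming that integration by
parts is allowed. Here $P$ is trace-free and divergence-free, and
$\sigma_3(P)=\frac13\tr P^3$. Commuting derivatives, we find
\[
\int\langle B,P\rangle=\int W(P,P)-\tfrac12|C|^2,\qquad
\int\tfrac12|C|^2=\int|\nabla P|^2+6\tr P^3-W(P,P).
\]
Eliminating $\tr P^3$ gives
\begin{equation}\label{identity}
48\int v_3=-\frac83\int|\nabla P|^2+|C|^2-4W(P,P).
\end{equation}
In a scalar flat metric $L=\Delta$. So the hypothesis, applied to $|P|$, gives
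\begin{equation}\label{kato}
4\int W(P,P)\leq4\int w|P|^2\leq\int\big|\nabla|P|\big|^2\leq\int|\nabla P|^2.
\end{equation}

Since $w\geq0$ we have $L\geq0$. If $L$ has a kernel, the conformal class contains
a scalar flat metric, and \eqref{identity} and \eqref{kato} give $\int Q\leq0$.

Otherwise let $G>0$ be the Green's function of $L$ with pole at a point $q$. We
normalize it so that $G=|x|^{-4}(1+O(|x|^2))$ in normal coordinates, an expansion
which may be differentiated \cite{LP}. The metric $\hat g=Gg$ on
$M\setminus\{q\}$ is scalar flat and asymptotically flat. Its curvature is
$O(\rho^{-4})$ in the distance $\rho$, with the corresponding bounds for
derivatives. This decay justifies \eqref{identity} and \eqref{kato} for $\hat g$.
We claim that
\begin{equation}\label{blowup}
\int_MQ\,dv_g=128\pi^3+48\int_{M\setminus\{q\}}v_3(\hat g)\,dv_{\hat g}.
\end{equation}

Choose a smooth positive function $\eta$ on $\R^6$ with $\eta=|x|^{-4}$ for
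$|x|\geq1$. Choose a cutoff function $\psi$ which is $1$ for $|x|\leq1$ and $0$
for $|x|\geq2$. Consider the smooth metrics
\[
g_\varepsilon=\Big(\big(1-\psi(x/\varepsilon)\big)G
+\psi(x/\varepsilon)\,\varepsilon^{-4}\eta(x/\varepsilon)\Big)g
\]
on $M$. Outside $\{|x|\leq2\varepsilon\}$ they equal $\hat g$. On this ball,
after rescaling, they converge smoothly to $\eta\,dx^2$ on $\{|x|\leq2\}$. The
metric $\eta\,dx^2$ extends to a metric on $S^6$ which is conformal to the round
one and flat where $|x|\geq1$. So the integral of $48v_3(g_\varepsilon)$ over the
ball tends to $128\pi^3$. By \eqref{qsix} the integral over $M$ does not depend
on $\varepsilon$, and \eqref{blowup} follows.

The inequality is now a consequence of \eqref{identity}, \eqref{kato} and
\eqref{blowup}. If equality holds, then $\hat g$ has $C=0$, and there is equality
in the last step of \eqref{kato}. So $\nabla P=\theta\otimes P$ for a one-form
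$\theta$ wherever $P\neq0$. Since $C=0$, the tensor $\theta\otimes P$ is totally
symmetric. At a point where $\theta\neq0$ this makes $P$ a multiple of
$\theta\otimes\theta$, which is impossible as $P$ is nonzero and trace-free.
Hence $|P|$ is constant, and by its decay $P=0$. By the Bishop--Gromov theorem the
Ricci flat, asymptotically flat metric $\hat g$ is Euclidean. Therefore $(M,g)$ is
conformal to the round sphere. The converse is clear.
\end{proof}

\section{Further remarks}

Theorem \ref{six} has no direct analogue in even dimensions $n\geq8$. If $Y$ is a
closed hyperbolic four-manifold, then $Y\times S^{n-4}$ has $W=0$ and
$\Scal\geq0$. By \eqref{euler}, its total $Q$-curvature is $\chi(Y)$ times that of
$S^n$, and $\chi(Y)$ can be arbitrarily large.

The difference between $n=6$ and $n\geq8$ can also be read off from Proposition
\ref{symbol}. A Kleinian manifold has positive Yamabe constant when its critical
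exponent is less than $(n-2)/2$ (\cite{SY}, \cite{Na}), and the instability we
found sets in at the exponent $2$. The two thresholds coincide exactly when $n=6$.

In dimension four, positive scalar curvature together with positive total
$Q$-curvature is a strong topological restriction \cite{CGY}. Theorem \ref{main}
and Proposition \ref{sixconvex} show that in even dimensions $n\geq6$ no lower
bound on the total $Q$-curvature adds any restriction to that of positive scalar
curvature. Under the hypothesis of Theorem \ref{six} it does. That hypothesis
passes to finite covers, so if $\int Q>0$ then every connected finite cover has
degree at most $128\pi^3/\int Q$. In particular $b_1(M)=0$.

We leave open whether part (2) of Theorem \ref{main} holds for all local
conformal functionals when $n=6$, and whether the saddle point of Section
\ref{sec:bending} can be used for general nonlocal functionals in odd dimensions.

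\end{document}
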